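\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Ratios of low Dirichlet eigenvalues]{On the largest ratios of low
Dirichlet eigenvalues in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed index $j\ge3$ we find the asymptotic amount by which the
supremum of $\lambda_j/\lambda_1$ over bounded domains in $\R^n$ exceeds the
value for the ball as $n\to\infty$. The excess is of order $n^{-2}$, and its
sharp coefficient is given by a minimum problem for the Fisher information on
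$\R^{j-2}$. For $\lambda_3/\lambda_1$ we solve that problem in terms of an
ordinary differential equation and exhibit dumbbells that are asymptotically
optimal.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with how far the low eigenvalues of a membrane can lie
above the lowest one. Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of
the Dirichlet Laplacian on a bounded open set $\Omega\subset\R^n$, and set
\[
M_j(n):=\sup_{\Omega\subset\R^n}\frac{\lambda_j(\Omega)}{\lambda_1(\Omega)},
\qquad K_n:=\frac{j_{n/2}^2}{j_{n/2-1}^2},
\]
where $j_\mu$ is the first positive zero of the Bessel function $J_\mu$. For a
ball, the ratios $\lambda_2/\lambda_1,\dots,\lambda_{n+1}/\lambda_1$ all equal
$K_n$, and $K_n-1\sim 4/n$.

The subject goes back to Payne, P\'olya, and Weinberger \cite{PPW}, whose
conjecture $M_2(n)=K_n$ was proved by Ashbaugh and Benguria \cite{AB1,AB2}. The
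next case, that of $\lambda_3/\lambda_1$, is a long-standing open problem; see
\cite{AB3,As} and \cite[Chapter 6]{He}. There is not even an explicit candidate
for the optimal domain. In the plane, the computations of Levitin and Yagudin
\cite{LY} point to a value near $3.2$ and to a domain with a waist. Computations
for higher indices can be found in \cite{Os}.

Very recently Huang, Song, Zhou, and Zou \cite{HSZZ}, and independently Chen and
Yang \cite{CY}, proved that $\lambda_2+\dots+\lambda_{n+1}\le nK_n\lambda_1$.
This strengthens the inequality for reciprocal gaps in \cite{LTZ}, and it gives
what appear to be the best available bounds for fixed $k\ge1$ and large $n$:
\begin{equation}\label{known}
K_n\le M_{k+2}(n)\le 1+\frac{n}{n-k}(K_n-1)=K_n+\frac{4k+o(1)}{n^2}.
\end{equation}

We shall show that neither side of \eqref{known} is sharp at the order $n^{-2}$,
and identify the true coefficient. By Theorem \ref{main} it is $4(k-\iota_k)$,
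where $\iota_k$ is the infimum of the Fisher information of probability
densities on $\R^k$ whose weighted Laplacian has at most $k+1$ eigenvalues below
$1$. For the third eigenvalue the result reads
\begin{equation}\label{third}
M_3(n)=K_n+\frac{4(1-c^2)+o(1)}{n^2},\qquad 2.22<4(1-c^2)<2.38 .
\end{equation}
Here $c=q'(0)$ for the unique solution of
\begin{equation}\label{ode}
q''-pq'+q-q^3=0,\qquad p'=q^2,\qquad p(0)=q(0)=0,
\end{equation}
that has $q'>0$ and $q<1$ on all of $[0,\infty)$. These results settle the
problem asymptotically in the dimension. They do not give the value of $M_3(n)$
for any fixed $n$, and in particular the planar problem remains open.

Two elementary examples indicate what a good domain has to look like.

\begin{example}(Boxes.)
Choose a box with $n-1$ equal sides and one side that is longer by the factor
$\sqrt{8/3}$. Then $\lambda_3/\lambda_1=1+3/(n-\frac58)$. For $n=2$ this is
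$35/11$, which is close to the numerical optimum. For large $n$, however, it
falls short of $K_n$ already at the order $1/n$.
\end{example}

\begin{example}(Cylinders.)
Let $\Omega$ be the product of an interval with a ball in $\R^{n-1}$. Adjust the
length so that the third eigenvalue of the interval exceeds its first by exactly
the fundamental gap of the ball. Then, by \eqref{shift} below,
\[
\frac{\lambda_3}{\lambda_1}=1+\Big(\frac1{K_{n-1}-1}+\frac18\Big)^{-1}
=K_n+\frac{2+o(1)}{n^2}.
\]
It thus pays to keep the domain round in all directions but one. According to
\eqref{third}, one can do better still by varying the radius along the axis.
\end{example}

\section{Sharp asymptotics for eigenvalue ratios}

\subsection{An upper bound from a sum rule}

Fix $k\ge1$ and put $d:=n-k$, which we assume to be at least $3$. Let $u$ be a
normalized real first eigenfunction of $\Omega$, extended by zero, and let
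$z:=\lambda_{k+2}-\lambda_1$. We start from the double-commutator identity
behind the usual sum rules \cite{PPW,HS}: for Lipschitz $F$,
\begin{equation}\label{comm}
\int|\nabla(Fu)|^2-\lambda_1\int F^2u^2=\int|\nabla F|^2u^2 .
\end{equation}
We shall apply it in one way to $d$ of the coordinates and in another way to the
remaining $k$. The coordinates are provided by the following special case of
\cite[Lemmas 2.1 and 2.2]{HSZZ}, whose proof we recall.

\begin{lemma}\label{cuts}
After a rigid motion there are coordinates $(y,x)\in\R^k\times\R^d$ such that,
for $1\le i\le d$, every Lipschitz function $F$ vanishing on $\{x_i=0\}$
satisfies
\[
z\int F^2u^2\le\int|\nabla F|^2u^2 .
\]
\end{lemma}

\begin{proof}
We may suppose that $z>0$. Call a hyperplane good if every nonzero
$w\in C_c^\infty(\Omega)$ supported away from it has Rayleigh quotient at least
$\lambda_{k+2}$. By \eqref{comm} and approximation, we need $d$ mutually
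orthogonal good hyperplanes. They can be chosen successively once we know that
every subspace $E$ of dimension $k+1$ contains the normal of a good hyperplane.

Suppose that $E$ does not. Consider the sphere $S^{k+1}$ of normalized affine
functions $A$ with gradient in $E$. By compactness there are finitely many test
functions $w_j$ with quotient below $\lambda_{k+2}$ such that, for each $A$, one
of the numbers $\delta_j(A):=\min_{\operatorname{supp}w_j}|A|$ is positive. The
function $\operatorname{sgn}(A)(\sum_j\delta_j(A)^2w_j^2)^{1/2}$ lies in
$H_0^1(\Omega)$ and also has quotient below $\lambda_{k+2}$. It is odd in $A$
and continuous in $A$ with values in $L^2$. By the Borsuk--Ulam theorem it is
orthogonal to the first $k+1$ eigenfunctions for some $A$, which is impossible.
\end{proof}

Let $r:=|x|$, and let $g$ be Lipschitz with $g(0)=0$. Summing Lemma \ref{cuts}
over the family $F_i=g(r)x_i/r$ removes the dependence on the angles:
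\begin{equation}\label{sumrule}
z\int g^2u^2\le\int\Big(g'^2+\frac{d-1}{r^2}g^2\Big)u^2 .
\end{equation}
The variables $y$ will enter only through a marginal of $u^2$.

\begin{definition}
A probability density $m$ on $\R^k$ \emph{has level} $z>0$ if every
$(k+2)$-dimensional space of bounded Lipschitz functions contains an $f\ne0$
with $z\int f^2m\le\int|\nabla f|^2m$. Its Fisher information is
$I(m):=4\int|\nabla\sqrt m|^2$. We set
\[
\iota_k:=\inf\{I(m):\ m\text{ has level }1\}.
\]
\end{definition}

By scaling, $I(m)\ge\iota_kz$ whenever $m$ has level $z$. The standard Gaussian
has level $2$, so $\iota_k\le k/2$. The marginal $m(y)=\int u(y,x)^2dx$ has
level $\lambda_{k+2}-\lambda_1$, as one sees from \eqref{comm} by choosing
$f(y)$ so that $fu$ is orthogonal to the first $k+1$ eigenfunctions.

\begin{theorem}\label{main}
For every fixed $k\ge1$,
\[
M_{k+2}(n)=K_n+\frac{4(k-\iota_k)}{n^2}+o(n^{-2})\qquad\text{as }n\to\infty .
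\]
\end{theorem}

The proof requires three auxiliary results. The first says that the bound
$I(m)\ge\iota_kz$ survives perturbations that are small only in $L^1$. We write
$\gamma_t$ for the centered Gaussian density with covariance $t$ times the
identity.

\begin{lemma}\label{fisher}
{\rm(a)} If $m$ has level $1$, then $m*\gamma_t$ has level $1/(1+t)$.

{\rm(b)} For every $\varepsilon>0$ there is an $\eta>0$ such that
$I(\tilde m)\ge(\iota_k-\varepsilon)z$ whenever $m$ has level $z$ and $\tilde m$
is a probability density with $\|m-\tilde m\|_1\le\eta$.
\end{lemma}

\begin{proof}
Part (a) follows the familiar proof that Poincar\'e constants are subadditive
under convolution. The map $f\mapsto\bar f:=f*\gamma_t$ is injective, so a
$(k+2)$-dimensional space contains an $f\neq0$ with
$\int\bar f^2m\le\int|\nabla\bar f|^2m$. The Gaussian Poincar\'e inequality and
Jensen's inequality give
\[
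\int f^2\,(m*\gamma_t)\le\int\bar f^2m+t\int|\nabla f|^2(m*\gamma_t)
\le(1+t)\int|\nabla f|^2(m*\gamma_t).
\]

In (b) we may take $z=1$. Let $a=m*\gamma_t$, $\tilde a=\tilde m*\gamma_t$, and
$s=\nabla\log a$. Then $\|a-\tilde a\|_1\le\eta$ and
$\|\nabla(a-\tilde a)\|_1\le\eta\sqrt{k/t}$, while
$\int|s|^4a\le k(k+2)/t^2$ by Jensen's inequality. Since $I$ is convex, for any
$N>0$,
\begin{align*}
I(\tilde m)\ge I(\tilde a)
&\ge\int_{|s|\le N}\big(2s\cdot\nabla\tilde a-|s|^2\tilde a\big)\\
&\ge I(a)-\frac{k(k+2)}{t^2N^2}-\eta\big(2N\sqrt{k/t}+N^2\big).
\end{align*}
By (a), $I(a)\ge\iota_k/(1+t)$. Now choose $t$, $N$, and $\eta$, in this order.
\end{proof}

Next we collect some facts about the ball in $\R^d$. Put
\[
\nu:=d/2-1,\qquad\alpha:=j_\nu,\qquad\beta:=j_{\nu+1},\qquad
D:=\beta^2-\alpha^2 .
\]
Let $-a_1$ be the first zero of the Airy function. The large-order expansion of
$j_\mu$ \cite[\S10.21(vii)]{DLMF} gives
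\begin{equation}\label{olver}
j_\mu^2=\mu^2+b\mu^{4/3}+b'\mu^{2/3}+b''+O(\mu^{-2/3}),\qquad b=2^{2/3}a_1,
\end{equation}
with constants $b',b''$. It follows that
\begin{equation}\label{shift}
D=d-1+\tfrac43b\nu^{1/3}+o(1),\qquad
K_d=1+\frac D{\alpha^2}=K_n+\frac{4k+o(1)}{n^2}.
\end{equation}

Let $\varphi_\mu$ be the positive multiple of $\sqrt r\,J_\mu(j_\mu r)$ that is
normalized in $L^2(0,1)$. It is the ground state of the Dirichlet operator
$H_\mu:=-\partial_r^2+(\mu^2-\frac14)r^{-2}$, and $\varphi_\mu'(1)^2=2j_\mu^2$.
From now on $g$ is the multiplier of Ashbaugh and Benguria,
\[
g:=\frac{\alpha\,\varphi_{\nu+1}}{\beta\,\varphi_\nu}\ \text{ on }[0,1],
\qquad g:=1\ \text{ on }[1,\infty),\qquad W:=1-g^2 .
\]
It is smooth on $[0,1]$, where it solves
\begin{equation}\label{geq}
(\varphi_\nu^2g')'=\big((d-1)r^{-2}-D\big)g\varphi_\nu^2 .
\end{equation}
Hence $g'(1)=0$. The function $\varphi_\nu^2g'$ vanishes at both ends, and its
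derivative changes sign only once. Thus $g$ is nondecreasing, $W\ge0$, and
$D>d-1$.

For large $\nu$ the ground state lives in a layer of width
$\ell:=(2\nu^2)^{-1/3}$. We write $r=1-\ell t$ and
$\phi(t):=\ell^{1/2}\varphi_\nu(r)$, with $\phi=0$ for $t<0$, and we use the same
letters for $g$ and $W$ as functions of $t$. All constants below are independent
of $\nu$.

\begin{lemma}\label{airy}
The following hold for large $\nu$.
\begin{itemize}
\item[(i)] $\int_0^1\varphi_\nu'^2\,dr\le C\nu^{4/3}$, and the fundamental gap of
$H_\nu$ is at least $\nu^{4/3}/C$.
\item[(ii)] As $\nu\to\infty$, $\phi$ converges locally uniformly to a function
that is positive on $(0,\infty)$. There is a $t_0>1$ such that $\phi'\le-\phi$
on $[t_0,1/\ell)$.
\item[(iii)] $\nu\int W\phi^2dt\to2$ and $\nu W\phi^2\le Ce^{-t}$. For each
$\theta>0$ there is a $c_\theta>0$ such that $\nu W\ge c_\theta$ for
$t\ge\theta$.
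\end{itemize}
\end{lemma}

\begin{proof}
In the new variable, $-\phi''+P\phi=e_\nu\phi$, where
\[
P:=\ell^2(\nu^2-\tfrac14)(r^{-2}-1)\ge\big(1-\tfrac1{4\nu^2}\big)t,\qquad
e_\nu:=\ell^2(\alpha^2-\nu^2+\tfrac14)\to a_1,
\]
and $P\to t$ locally uniformly. Part (i) follows from
$\int(\phi'^2+P\phi^2)=e_\nu$ and from comparison of the second eigenvalue with
that of the Airy operator on the half-line. The same energy identity gives
compactness in $L^2$ and locally uniformly. Therefore $\phi$ tends to the
normalized positive multiple of $\operatorname{Ai}(t-a_1)$.

Choose $t_0$ so that $P\ge2e_\nu+1$ for $t\ge t_0$. There $w=\phi'/\phi$
satisfies $w'\ge1-w^2$. If $w$ exceeded $-1$ at some point, it would continue to
do so, and $\phi$ could not vanish at $1/\ell$. This proves (ii).

The limit in (iii) holds because $\int W\phi^2=D/\beta^2$. Since $W$ increases
with $t$, it also follows that $\nu W$ is bounded on bounded intervals, and so
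$g\to1$ there. Equation \eqref{geq} now reads $\nu(\phi^2g')'=Eg\phi^2$, with
\[
E:=\frac{\nu(2\nu+1)}{\nu^2-\frac14}P-\nu\ell^2(D-d+1)\to2t-\tfrac43a_1 .
\]
Integrating from $0$, we find that $-\nu g'$ has a positive limit at each point
of $(0,\frac23a_1)$. This gives the lower bound for $\nu W$. For $t\ge t_0$ we
have $E\le6(P-e_\nu)$, and hence
\[
\nu\phi^2|g'|=\int_t^{1/\ell}Eg\phi^2\le6\int_t^{1/\ell}\phi\phi''
\le6\phi|\phi'| .
\]
Thus $\nu W(t)\le C+12\log(\phi(t_0)/\phi(t))$, so that
$\nu W\phi^2\le C\phi\le Ce^{-t}$ by (ii).
\end{proof}

We regard $U(r):=r^{(d-1)/2}u(y,r\omega)$ as a function of $r$ with values in
$L^2(\R^k\times S^{d-1})$, whose norm we denote by $\|\cdot\|$. The next lemma
applies the remainder identity of \cite{LTZ} and \cite[Proposition 3.2]{SZ} in
the variables $x$ alone.

\begin{lemma}\label{remainder}
If $\Omega$ is scaled so that $\lambda_1=\alpha^2$, then
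\begin{equation}\label{basic}
\int W|\nabla_yu|^2+\int_0^1W\varphi_\nu^2\,\|(U/\varphi_\nu)'\|^2dr
+(D-d+1)\int_{r>1}u^2\le D-z .
\end{equation}
\end{lemma}

\begin{proof}
Call the second term $S$. Integration by parts gives
\[
\int\big(\partial_ru\,\partial_r(Wu)-\alpha^2Wu^2\big)
=S-\int_{r<1}\Big(\frac12W''+W'\frac{\varphi_\nu'}{\varphi_\nu}\Big)u^2 .
\]
For smooth $u$ there are no boundary terms, because $W$ has a double zero at $1$
and $d\ge3$. The identity extends to $H^1(\R^n)$ by Hardy's inequality, since
$W(\varphi_\nu'/\varphi_\nu)^2$ is bounded by a multiple of $r^{-2}$. By
\eqref{geq},
\[
-\frac12W''-W'\frac{\varphi_\nu'}{\varphi_\nu}
=g'^2+\Big(\frac{d-1}{r^2}-D\Big)g^2 .
\]
Testing the eigenvalue equation with $Wu$ shows that the left side of the
identity is at most $-\int W|\nabla_yu|^2$. Combining this with
\eqref{sumrule}, we obtain \eqref{basic} with $(D-z)\int g^2u^2$ on the right.
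In particular $D\ge z$, and the lemma follows because $g\le1$.
\end{proof}

\begin{remark}
Lemma \ref{remainder} shows that $M_{k+2}(n)\le K_{n-k}$ for all $n\ge k+3$. The
sharp constant comes from the first term of \eqref{basic}. Since the weight $W$
degenerates at $r=1$, we have to exclude the possibility that the kinetic energy
in the directions $y$ is hidden where $W$ is small.
\end{remark}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Take any sequence of sets $\Omega\subset\R^n$ with $n\to\infty$, scaled so that
$\lambda_1=\alpha^2$. Then $\lambda_{k+2}/\lambda_1=K_d-(D-z)/\alpha^2$, and
$\alpha^2\sim n^2/4$. In view of \eqref{shift}, we must show that
$\liminf(D-z)\ge\iota_k$. We may assume that $D-z$ is bounded, so that
$z\ge d-1$ eventually.

\emph{First step: a bound on the radial energy.} Use \eqref{sumrule} with the
multiplier $\min(r/\varepsilon,1)$ and let $\varepsilon\to0$. This gives
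$\int r^{-2}u^2\ge z/(d-1)\ge1$, and therefore
\[
\int_0^\infty\|U'\|^2dr\le\alpha^2-(\nu^2-\tfrac14)\int r^{-2}u^2
\le e_\nu\ell^{-2}.
\]
The function $v(t):=\ell^{1/2}U(1-\ell t)$ thus satisfies $\int\|v\|^2dt=1$ and
$\int\|v'\|^2dt\le C$. In particular, $\sup_t\|v(t)\|\le C$.

\emph{Second step: separation of variables.} Put $h:=v/\phi$ on $(0,1/\ell)$
and $\psi:=h(t_0)$, so that $\|\psi\|\le C$. Fix $0<\theta<1/t_0$. By
\eqref{basic} and Lemma \ref{airy}(iii),
\[
\int_\theta^{1/\ell}\phi^2\|h'\|^2dt\le C_\theta\,\nu\ell^2\to0 .
\]
Consequently $\|h(t)-\psi\|\to0$ uniformly on $[\theta,1/\theta]$. On
$[t_0,1/\ell)$ we have $\phi^2\le-\phi\phi'$. Integration by parts and the
Cauchy--Schwarz inequality then yield
\[
\int_{t_0}^{1/\ell}\phi^2\|h-\psi\|^2dt\le\int_{t_0}^{1/\ell}\phi^2\|h'\|^2dt
\to0 .
\]
The interval $(0,\theta)$ contributes at most $C\theta$ to
$\int\|v-\phi\psi\|^2dt$, by the first step. The half-line $t<0$ contributes
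$O(\nu^{-1/3})$, by \eqref{basic} and \eqref{shift}. Since $\theta$ is arbitrary,
\begin{equation}\label{factor}
\int\|v-\phi\psi\|^2dt\to0,\qquad\|\psi\|\to1 .
\end{equation}

\emph{Third step: the energy in the directions $y$.} Consider the probability
densities
\[
m(y)=\int u(y,x)^2dx,\qquad
m_t(y):=\|h(t)\|^{-2}\int_{S^{d-1}}h(t)(y,\omega)^2d\omega .
\]
By the second step, both are within $o(1)$ of $\int\psi^2d\omega$ in
$L^1(\R^k)$, uniformly for $t\in[\theta,1/\theta]$. As $m$ has level $z$, Lemma
\ref{fisher}(b) implies that, for almost every such $t$,
\[
\|\nabla_yv(t)\|^2\ge\tfrac14I(m_t)\|v(t)\|^2
\ge\tfrac z4\,(\iota_k-o(1))\,\phi(t)^2 .
\]
We insert this in \eqref{basic} and use Lemma \ref{airy}(iii) to obtain
\[
D-z\ge\frac z{4\nu}\,(\iota_k-o(1))\int_\theta^{1/\theta}\nu W\phi^2dt
\ge\iota_k(1-C\theta)-o(1),
\]
because $z/\nu\to2$. It remains to let $\theta\to0$.
\end{proof}

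\subsection{A matching lower bound for bodies of revolution}

We now let the radius of a ball in $\R^d$ depend on $y$. As in the theory of
thin domains (see, e.g., \cite{FS}), the radius acts as a potential for the
variables $y$. The following lemma provides the potential that we shall need.

\begin{lemma}\label{potential}
For every $\varepsilon>0$ there are a ball $B\subset\R^k$ and a
$V\in C^\infty(\overline B)$ such that the Dirichlet eigenvalues $E_j$ of
$-\Delta+V$ on $B$ and its normalized ground state $\chi\ge0$ satisfy
\[
E_1=0,\qquad E_{k+2}>1,\qquad
T:=\int|\nabla\chi|^2<\tfrac14(\iota_k+\varepsilon).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{fisher}(a), the convexity of $I$, and a dilation, there is a
Gaussian convolution $m$ that has some level $z>1$ and satisfies
$I(m)<\iota_k+\varepsilon$. The function
\[
V_0:=\frac{\Delta\sqrt m}{\sqrt m}=\tfrac12\Delta\log m+\tfrac14|\nabla\log m|^2
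\]
is smooth. It is bounded below, because the logarithm of a Gaussian convolution
is semiconvex, and $\int V_0m=-I(m)/4$.

Multiplication by $\sqrt m$ carries the form $\int|\nabla f|^2m$ to the form of
$-\Delta+V_0$. The spectral subspace of this operator below $z$ therefore has
dimension at most $k+1$. Its lowest eigenvalue $0$ is simple and isolated, with
eigenfunction $\sqrt m$. As $B$ increases to $\R^k$, the first Dirichlet
eigenvalue $E$ of $-\Delta+V_0$ tends to $0$, and so $\chi\to\sqrt m$ in $L^2$.
Meanwhile the $(k+2)$-nd eigenvalue stays at least $z$. Fatou's lemma applied to
$T=E-\int V_0\chi^2$ gives $\limsup T\le I(m)/4$. Take $B$ large and $V=V_0-E$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Fix $B$ and $V$ as in Lemma \ref{potential}; constants may now depend on them.
Write $V_d(y):=d\,V(\sqrt d\,y)$, and for large $d$ define
\begin{equation}\label{body}
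\Omega:=\{(y,x):\ \sqrt d\,y\in B,\ |x|<R(y)\},\qquad
R^{-2}:=1+V_d/\beta^2 .
\end{equation}
We decompose into spherical harmonics in $x$. Those of degree $l$ lead to the
form
\[
Q_\mu(v):=\iint\Big(|\nabla_yv|^2+(\partial_rv)^2
+\frac{\mu^2-\frac14}{r^2}v^2\Big)dr\,dy,\qquad\mu=\nu+l,
\]
with Dirichlet conditions on the boundary of
$\{\sqrt d\,y\in B,\ 0<r<R(y)\}$. If $\Lambda_j(\mu)$ denotes its eigenvalues,
then
\begin{equation}\label{sectors}
\lambda_1=\Lambda_1(\nu),\qquad
\lambda_{k+2}\ge\min\{\Lambda_{k+2}(\nu),\Lambda_1(\nu+1)\}.
\end{equation}
In this proof, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(dr)$ for
fixed $y$.

\emph{First step: the ground states.} For $\mu\in\{\nu,\nu+1\}$ let
$\Phi:=R^{-1/2}\varphi_\mu(r/R)$. Since $|\nabla\log R|\le Cd^{-1/2}$, Lemma
\ref{airy}(i) gives
\[
\|\nabla_y\Phi\|^2=|\nabla\log R|^2\int_0^1(r\varphi_\mu'+\tfrac12\varphi_\mu)^2dr
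\le Cd^{1/3}.
\]
Moreover, $j_\mu^2R^{-2}=j_\mu^2+V_d+O(1)$. As $E_1=0$, the trial function
$\chi(\sqrt d\,y)\Phi$ shows that
\begin{equation}\label{trial}
\Lambda_1(\nu)\le\alpha^2+Cd^{1/3},\qquad\Lambda_1(\nu+1)\le\beta^2+Cd^{1/3}.
\end{equation}

\emph{Second step: degree zero.} Take $\mu=\nu$ and write $v=f(y)\Phi+w$ with
$\langle\Phi,w\rangle=0$. From
$\nabla f=\langle\Phi,\nabla_yv\rangle+\langle\nabla_y\Phi,w\rangle$ we get
\[
\|\nabla_yv\|^2\ge(1-d^{-1/2})|\nabla f|^2-Cd^{5/6}\|w\|^2 .
\]
Together with the gap in Lemma \ref{airy}(i), this yields
\[
Q_\nu(v)-\alpha^2\!\int\|v\|^2dy\ge\int\Big((1-d^{-1/2})|\nabla f|^2+(V_d-C)f^2
+\frac{d^{4/3}}C\|w\|^2\Big)dy .
\]
By the min--max principle, $\Lambda_{k+2}(\nu)\ge\alpha^2+d(E_{k+2}-o(1))$. Since
$E_{k+2}>1$ and $D\sim d$, it follows from \eqref{trial} that
$\Lambda_{k+2}(\nu)-\lambda_1\ge D$ for large $d$.

\emph{Third step: degree one.} Here we need the gap up to $o(1)$, which is far
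more precise than \eqref{trial}. Let $v$ be the normalized ground state of
$Q_{\nu+1}$, let $f(y):=\|v(y,\cdot)\|$, and put
\[
X:=\iint\Big((\partial_rv)^2+\frac{(\nu+1)^2-\frac14}{r^2}v^2
-\frac{\beta^2}{R^2}v^2\Big)dr\,dy\ge0 .
\]
Then $\Lambda_1(\nu+1)\ge\beta^2+\int(|\nabla f|^2+V_df^2)+X$. The last two terms
are nonnegative, so both are $O(d^{1/3})$ by \eqref{trial}. Hence the normalized
rescaling of $f$ to $B$ converges to $\chi$ in $L^2$. Because $\int V\chi^2=-T$,
\begin{equation}\label{meanR}
\int R^{-2}f^2dy=1-\frac d{\beta^2}\,(T+o(1)).
\end{equation}

Now take the auxiliary order $\mu:=\nu+1+\sqrt\nu$, and apply the inequality
$H_\mu\ge j_\mu^2$, rescaled to $(0,R(y))$, to $v(y,\cdot)$. The result is
\[
\big(\mu^2-(\nu+1)^2\big)\iint\frac{v^2}{r^2}
\ge(j_\mu^2-\beta^2)\int R^{-2}f^2dy-X .
\]
Here $\mu^2-(\nu+1)^2\sim2\nu^{3/2}$, and by \eqref{olver} and \eqref{shift},
\[
(2\nu+1)\frac{j_\mu^2-\beta^2}{\mu^2-(\nu+1)^2}
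=2\nu+1+\tfrac43b\nu^{1/3}+O(\nu^{-1/6})=D+o(1).
\]
Using $v$ as a trial function for $Q_\nu$, and then \eqref{meanR} and
$Dd/\beta^2\to4$, we find
\[
\Lambda_1(\nu+1)-\lambda_1\ge(2\nu+1)\iint\frac{v^2}{r^2}\ge D-4T-o(1).
\]

By \eqref{sectors}, the last two steps show that
$\lambda_{k+2}-\lambda_1\ge D-\iota_k-\varepsilon$ for large $d$. Also
$\lambda_1\le\alpha^2(1+Cd^{-5/3})$. Therefore
\[
\frac{\lambda_{k+2}}{\lambda_1}\ge K_d-\frac{4(\iota_k+\varepsilon)+o(1)}{n^2},
\]
and \eqref{shift} completes the proof.
\end{proof}

\section{The third eigenvalue}

In this section $k=1$, and we determine $\iota_1$. The problem becomes tractable
when the distribution function of the density is used as the independent
variable, because the relevant constraint is then convex.

\begin{theorem}\label{const}
There is exactly one $c>0$ for which the solution of \eqref{ode} with $q'(0)=c$
exists on $[0,\infty)$ and satisfies $q'>0$ and $q<1$ there. For this value,
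\[
\iota_1=c^2,\qquad 0.405<c^2\le\tfrac49 .
\]
\end{theorem}

\begin{proof}
\emph{First step: existence of $c$.} A solution cannot blow up while
$0\le q\le1$. Follow it until either $q'=0$ or $q=1$. These cannot happen at the
same point, since then $q\equiv1$. In the first case $q''=-q(1-q^2)<0$, and in
the second $q'>0$. Each case therefore occurs for an open set of slopes $c$.

The first case occurs for small $c$, since $q/c\to\sin y$ in $C^1[0,\pi]$. The
second occurs for $c\ge1$, since $q'^2+q^2-\frac12q^4$ is nondecreasing and so
$q'^2\ge\frac12$ as long as $q\le1$. By connectedness there is a $c>0$ for which
neither occurs. We fix any such $c$. Its uniqueness will follow from
$c^2=\iota_1$.

\emph{Second step: $\iota_1\le c^2$.} Extend $p$ and $q$ as odd functions. Since
$p$ grows linearly, there is a probability density $m_0$, with Gaussian tails,
such that $m_0'=-pm_0$. For $f:=pq-q'$, equation \eqref{ode} gives
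\[
f'=q,\qquad(m_0f')'=-m_0f,\qquad f^2+q^2-p^2=c^2 .
\]
Integration by parts shows that $\int p^2m_0=\int q^2m_0=\int f^2m_0$. By the last
identity their common value is $c^2$, so $I(m_0)=c^2$.

The even function $f$ has exactly two zeros. Any three-dimensional space of
bounded Lipschitz functions contains an $F\ne0$ that vanishes at both. Picone's
identity on the three complementary intervals gives
\[
\int(F'^2-F^2)m_0=\int(F'-Ff'/f)^2m_0\ge0 .
\]
Thus $m_0$ has level $1$.

\emph{Third step: $\iota_1\ge c^2$.} By Lemma \ref{fisher}(a) and a dilation, it
suffices to treat a smooth positive density $m$ of level $1$ with $I(m)<\infty$.
Put $s:=\int_{-\infty}^ym$ and $J(s):=m(y)$, and let a dot denote $d/ds$. Then
$J\in H_0^1(0,1)$ and $I(m)=\int_0^1\dot J^2ds$.

Let $J_0$ be the function that corresponds to $m_0$, and let $\xi_0:=qJ_0$. We
have $\dot J_0=-p$ and $\dot\xi_0=-f$, and hence
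\begin{equation}\label{euler}
\ddot J_0=-\xi_0^2/J_0^3,\qquad\ddot\xi_0=-\xi_0/J_0^2 .
\end{equation}
Moreover $\dot J_0(\frac12)=0$ and $\xi_0\in H_0^1(0,\frac12)$. The integrals of
$\dot J_0^2$, $\dot\xi_0^2$, and $\xi_0^2/J_0^2$ over $(0,\frac12)$ all equal
$c^2/2$.

We claim that if $0<\sigma<1$ and $\int_0^\sigma\dot J^2<c^2\sigma$, then
\begin{equation}\label{string}
\int\dot\xi^2ds<\int\xi^2J^{-2}ds\qquad\text{for some }\xi\in C_c^\infty(0,\sigma).
\end{equation}
On replacing $J$ by $J(2\sigma s)/(2\sigma)$ we may assume that
$\sigma=\frac12$. By convexity, $J^{-2}\ge3J_0^{-2}-2JJ_0^{-3}$, so \eqref{euler}
and the Cauchy--Schwarz inequality give
\[
\int_0^{1/2}\frac{\xi_0^2}{J^2}\ge\frac32c^2-2\int_0^{1/2}\dot J_0\dot J
>\frac{c^2}2=\int_0^{1/2}\dot\xi_0^2 .
\]
(The boundary term $\dot J_0J$ tends to zero along a sequence $s\to0$, because
$\dot J_0\in L^2$ and $J=O(\sqrt s)$.) Approximation of $\xi_0$ and Fatou's lemma
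prove the claim.

Given \eqref{string}, let $F$ have mean zero on $(0,\sigma)$ and satisfy
$\dot F=\xi/J^2$. Then
\[
\int J^2\dot F^2=\int\xi^2J^{-2}=-\int\dot\xi F\le\|\dot\xi\|_2\|F\|_2,
\]
so that $\int J^2\dot F^2<\int F^2$. In the variable $y$, this says that the form
$\int(G'^2-G^2)m$, taken over the half-line $\{s<\sigma\}$, is negative definite
on the span of $1$ and $F$.

If also $\int_\sigma^1\dot J^2<c^2(1-\sigma)$, the other half-line carries such a
two-dimensional space as well. Imposing continuity at the common end point
leaves a three-dimensional space of bounded Lipschitz functions on which the
form is negative definite. This is impossible, as $m$ has level $1$. Hence the
closed sets
\[
\Big\{\sigma:\int_0^\sigma\dot J^2\ge c^2\sigma\Big\}\ni0,\qquad
\Big\{\sigma:\int_\sigma^1\dot J^2\ge c^2(1-\sigma)\Big\}\ni1
\]
cover $[0,1]$. They must intersect, and so $I(m)\ge c^2$.

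\emph{Fourth step: the numerical bounds.} The density $m$ proportional to
$\cos^4y$ on $(-\frac\pi2,\frac\pi2)$ has $I(m)=16/3$. The function
$f=6\sin^2y-1$ has two zeros and solves $(mf')'=-12mf$. As in the second step,
$m$ has level $12$, and therefore $c^2\le4/9$.

For the other bound let $J(s):=2J_0(s/2)$, so that $\int_0^1\dot J^2=c^2$. Since
$\xi_0$ has no zero in $(0,\frac12)$, equation \eqref{euler} and Picone's identity
give $\int\xi^2J^{-2}\le\int\dot\xi^2$ for all $\xi\in H_0^1(0,1)$. Choose
$\xi=-s\log s$ and $w=-s^{-1/2}\log s$. Then
\[
\int_0^1\dot\xi^2=1,\qquad\int_0^1\Big(\int_s^1w\Big)^2ds=\frac59,\qquad
\int_0^1(\xi w)^{2/3}=\Gamma(\tfrac73)\big(\tfrac34\big)^{7/3}.
\]
By the inequalities of H\"older and Cauchy--Schwarz,
\[
\Gamma(\tfrac73)^3\big(\tfrac34\big)^7
\le\int_0^1\frac{\xi^2}{J^2}\,\Big(\int_0^1wJ\Big)^2\le\frac59c^2 .
\]
Thus $c^2\ge0.4055\dots$, which completes the proof.
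\end{proof}

Theorems \ref{main} and \ref{const} together establish \eqref{third}:

\begin{corollary}
With $c$ as in Theorem \ref{const},
\[
\lim_{n\to\infty}n^2\Big(\sup_{\Omega\subset\R^n}\frac{\lambda_3}{\lambda_1}
-\frac{j_{n/2}^2}{j_{n/2-1}^2}\Big)=4(1-c^2)\in\Big[\frac{20}9,\,2.38\Big).
\]
\end{corollary}

\begin{remark}
The potential that belongs to $m_0$ is $V_0=\frac14p^2-\frac12q^2$. It is smooth
and bounded below, so a slight dilation of $m_0$ can be used in the proof of
Lemma \ref{potential}. Since $V_0$ is even and has a strict local maximum at
$0$, the radius $R$ in \eqref{body} has a strict local minimum there. The
asymptotically optimal domains obtained in this way are therefore dumbbells of
revolution, in qualitative agreement with the planar computations of \cite{LY}.
\end{remark}

\end{document}
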